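# A Decidable Logic of Nested Reachability and Patterns in Finite Heaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add quantifier alternation to the Logic of Reachable Patterns of Yorsh, Rabinovich, Sagiv, Meyer and Bouajjani. In the new logic, regular reachability, negation, and the counting of incoming and outgoing edges may be nested freely. The resulting node properties may be used in forbidden patterns of any size and shape, and in arithmetic constraints on cardinalities. The logic is closed under Boolean operations and is interpreted over arbitrary finite graphs.

The main result is that the edges of any finite model can be rearranged to give a model whose path-width is bounded by a computable function of the formula. Finite satisfiability and validity are therefore decidable. This covers verification conditions about garbage, nested lists and lengths in heaps with unrestricted sharing. It also shows that finite entailment of unions of conjunctive queries is decidable for the description logic $\mathcal{ZOIQ}$.

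## 1 Introduction

A correctness proof for a pointer program uses two kinds of facts about the heap. Some are local: one field is the inverse of another, a node has a single parent, a certain small configuration does not occur. Others involve unbounded paths: every cell is reachable from a variable, or every traversal ends at `null`. The heap cannot be assumed to be a tree, because invariants break during updates and specifications relate several versions of one field. Logics that combine both kinds of facts on arbitrary graphs are often undecidable [13].

Yorsh et al. [26] found a decidable combination, the logic $\mathit{LRP}_2$. Their proof extracts a few witness paths from a model and closes them under the patterns of the formula. The result is a tree-like model. This works because the logic has no quantifier alternation, so only boundedly many paths are required to exist. The price is that $\mathit{LRP}_2$ cannot say that the heap is free of garbage, or that every leaf of a tree points to the root. Its authors set the goal of a more general logic that is still decidable.

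Alternation raises three difficulties at once. Every node now needs its own paths, and an edge moved for one path may break another. Constants prevent us from copying or unfolding the model. Finally, moving an edge may create a forbidden pattern, especially at a node with many incoming pointers. We overcome all three.

Our contributions are the following.

- We define the logic of *Nested Reachable Patterns*, $\mathit{NRP}$. It has constants, two-way regular reachability, counting of neighbors, forbidden patterns and cardinality constraints.
- We prove that every finite model can be rewired to have bounded path-width, without changing its nodes or the properties they satisfy.
- We deduce that finite satisfiability is decidable, and that the cardinalities realized in models form an effectively semilinear set.
- We deduce that finite entailment of unions of conjunctive queries is decidable for $\mathcal{ZOIQ}$. This was left open in [3] even for the fragment without constants.
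- We show that two small relaxations of our patterns lead to undecidability.

The proof has two independent parts. A combinatorial argument confines unbounded sharing to boundedly many nodes. An argument from the invariant theory of Lie superalgebras then makes the rest of the graph narrow.

Section 2 defines the logic and states the main theorems. Section 3 illustrates what can be expressed. Section 4 gives the decidability proof, Section 5 discusses its limits, and Section 6 reviews earlier work. The two main technical theorems are proved in the appendices.

## 2 The $\mathit{NRP}$ Logic

### 2.1 Syntax of $\mathit{NRP}$

A vocabulary $\langle C,U,F\rangle$ consists of finite sets of constants, unary symbols and binary symbols, called *fields*. A *graph* is a finite structure over this vocabulary. Fields are arbitrary binary relations.

The *link* of a pair $(a,b)$ of distinct nodes consists of the symbols $f$ with $(a,b)\in f$ and the symbols $f^-$ with $(b,a)\in f$. The nodes are *neighbors* if their link is nonempty. A *step* $\beta$ is a set of nonempty links. It holds of $(a,b)$ if $a\neq b$ and the link of $(a,b)$ belongs to $\beta$.

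**Definition 1 (Syntax).** *Node formulas* and *routing expressions* are given by

$$\varphi ::= u \mid c \mid \mathit{loop}_f \mid \neg\varphi \mid \varphi\wedge\varphi \mid \langle R\rangle\varphi \mid \langle\beta\rangle^{\ge n}\varphi ,$$

$$R ::= \beta \mid \varphi? \mid R.R \mid R\cup R \mid R^* ,$$

where $u\in U$, $c\in C$, $f\in F$ and $n\in\mathbb N$.

A *pattern* is a closed formula $\exists v_1\dots v_k.\,\psi$, where $\psi$ is a conjunction of atoms $\beta(v_i,v_j)$ and $\varphi(v_i)$. A *cardinality constraint* is a formula of Presburger arithmetic whose free variables are terms $\#\varphi$. An $\mathit{NRP}$ *sentence* is a Boolean combination of patterns and cardinality constraints.

*Semantics.* The formula $c$ holds at the node named $c$, and $\mathit{loop}_f$ holds at the nodes with an $f$-edge to themselves. Routing expressions denote binary relations as usual, with $\varphi?$ the identity on the nodes satisfying $\varphi$. The formula $\langle R\rangle\varphi$ holds at $a$ if some $R$-path leads from $a$ to a node satisfying $\varphi$. The formula $\langle\beta\rangle^{\ge n}\varphi$ holds at $a$ if at least $n$ nodes $b$ satisfy $\beta(a,b)$ and $\varphi(b)$. The term $\#\varphi$ counts the nodes satisfying $\varphi$.

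*Shorthands.* We write $\forall\varphi$ for $\neg\exists v.(\neg\varphi)(v)$. Equalities inside a pattern are eliminated by identifying variables. Steps ignore self-loops only to simplify the proofs. By a case distinction on the formulas $\mathit{loop}_f$, we may use $f$ and $f^-$ in their ordinary sense, loops included. The same holds for any Boolean combination of them that implies the presence of some edge.

### 2.2 Properties of $\mathit{NRP}$

The path-width of a graph is the path-width of its neighbor relation. It is an upper bound on the tree-width.

**Theorem 1 (Tree-like models).** *From a sentence $\Phi$ one can compute a number $w$ such that, for every graph $G$, there is a graph $G'$ with the following properties.*

1. *$G'$ has the same nodes, constants and unary relations as $G$.*
2. *Every node formula occurring in $\Phi$ holds at the same nodes in $G$ and $G'$, and every pattern of $\Phi$ has the same truth value in both.*
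3. *$G'$ has path-width at most $w$.*

*In particular, $G\models\Phi$ if and only if $G'\models\Phi$.*

**Theorem 2 (Decidability).** *Satisfiability and validity of $\mathit{NRP}$ sentences over finite graphs are decidable. For a sentence $\Phi$ and node formulas $\varphi_1,\dots,\varphi_k$, the set of vectors $(\#\varphi_1,\dots,\#\varphi_k)$ realized in finite models of $\Phi$ is effectively semilinear.*

Finiteness matters here. A sentence can say that $f$ is a total injective function and that $c$ has no $f$-predecessor, and this has only infinite models. For heaps, the finite semantics is the intended one.

## 3 The Usefulness of $\mathit{NRP}$

### 3.1 Describing Linked Data-Structures

A constraint $c[R]p$ of [26], with $p=(N\Rightarrow\psi)$, says that no tuple satisfies
$$(\langle R^-\rangle c)(v_0)\wedge N\wedge\neg\psi ,$$
where $R^-$ is the reverse of $R$.

If $p$ is a negative pattern, then $\neg\psi$ is a positive combination of atoms, so the constraint is a conjunction of negated patterns. If $p$ is an edge pattern, the negated edge is a loop or is parallel to an edge of $N$, so it can be absorbed into a node formula or a step. The equality patterns for determinism and absence of sharing are counting formulas. Thus all the example specifications of [26] belong to $\mathit{NRP}$. Section 5 discusses the other equality patterns.

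Table 1 shows further properties.

| Property | Sentence |
|---|---|
| There is no garbage | $\forall\,\bigvee_{c\in C}\langle(\bigcup_{f\in F}f^-)^*\rangle c$ |
| Every leaf points to the root | $\forall\big(\langle(l^-\cup r^-)^*\rangle \mathit{root}\wedge\neg\mathit{null}\wedge\langle l\rangle\mathit{null}\wedge\langle r\rangle\mathit{null}\to\langle \mathit{up}\rangle\mathit{root}\big)$ |
| Every cell of list $x$ heads a terminating list | $\forall\big(\langle(n^-)^*\rangle x\to\langle d^*\rangle\mathit{null}\big)$ |
| Lists $x$ and $y$ have equal length | $\#\langle(n^-)^*\rangle x=\#\langle(n^-)^*\rangle y$ |
| Consecutive cells of $x$ have different owners | $\neg\exists v,v',z.\ (\langle(n^-)^*\rangle x)(v)\wedge n(v,v')\wedge(\neg\mathit{null})(v')\wedge \mathit{own}(v,z)\wedge \mathit{own}(v',z)$ |

**Table 1.** Properties expressed in $\mathit{NRP}$.

The last row forbids a triangle through a node that may have arbitrarily many incoming pointers. Patterns of this kind are the main obstacle in the proof.

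### 3.2 Expressing Verification Conditions

As in [26], we use one copy of the vocabulary for each program point. The statement `x->n = y`, which changes the field $n$ to $n'$, is described by
$$\forall\big(\neg x\to\neg\langle n\oplus n'\rangle\top\big)\ \wedge\ \forall\big(x\to\langle n'\rangle y\wedge\neg\langle n'\rangle\neg y\big),$$
where $\oplus$ is symmetric difference. The statement `y = x->n` is described by $\forall(y'\to\langle n^-\rangle x)$.

Loop-free code built from assignments and pointer tests therefore has a transition sentence $\mathit{Tr}$. Its verification condition $\mathit{pre}\wedge\mathit{Tr}\to\mathit{post}$ is again a sentence. By Theorem 2, one can decide whether given $\mathit{NRP}$ annotations prove a program partially correct.

### 3.3 Expressing Query Entailment

The description logic $\mathcal{ZOIQ}$ [7] has nominals, inverse roles, number restrictions, safe Boolean combinations of roles, self-loop tests, and regular role expressions inside concepts. Its concepts are node formulas, and its knowledge bases are sentences. A conjunctive query over concepts and role names is a disjunction of patterns. A knowledge base $\mathcal K$ *finitely entails* a query $q$ if $\mathcal K\wedge\neg q$ has no finite model.

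**Corollary 1.** *Finite entailment of unions of conjunctive queries from $\mathcal{ZOIQ}$ knowledge bases is decidable.*

## 4 Decidability of $\mathit{NRP}$

The proof has four steps.

1. We turn a graph into a *port graph*, in which all required paths are described by one acyclic system of pointers (Lemma 1).
2. We rewire the port graph so that it has bounded degree outside a bounded set of nodes (Theorem 3).
3. We rewire it again to obtain bounded path-width (Theorems 4 and 5).
4. We apply the decidability of monadic second-order logic (MSO) on graphs of bounded path-width.

### 4.1 Port Graphs

Fix finite sets of *sorts* and *edge types*, a finite set $Q$ of *states*, and a number $\Delta$. We call these the *parameters*.

**Definition 2.** A *port graph* is a finite directed multigraph whose nodes have sorts and whose edges have types, subject to the following rules.

- A sort specifies a set of at most $\Delta$ *ports*. For each $q\in Q$, it also specifies either *stop* or a pair $(i,q')$ consisting of a port and a state.
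- An edge type specifies the sorts of the tail and the head, and the port that the edge occupies at its tail.
- An edge type is *rigid* or *soft*. A rigid type also specifies a port occupied at the head. A soft edge occupies no port at its head.
- Each port of each node is occupied by exactly one edge.

Thus the degree of a node can be large only because of incoming soft edges.

A *configuration* is a pair $(v,q)$ of a node and a state. If the sort of $v$ specifies $(i,q')$ for $q$, then the *parent* of $(v,q)$ is $(v',q')$, where $v'$ is the other end of the edge at port $i$.

The port graph is *acyclic* if the parent relation has no cycle. The configurations then form a forest, and the *run* of a configuration is its path to the root. A run *uses* the edges along which it moves. It can use a soft edge only from tail to head.

**Definition 3.** A *rewiring* of $H$ is a port graph $H'$ with the same nodes and sorts, in which every port is occupied by an edge of the same type and direction as in $H$. It is *$r$-safe* if every subgraph of $H'$ with at most $r$ nodes has a homomorphism to $H$ that preserves sorts and edge types.

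An $r$-safe rewiring of an $r$-safe rewiring is again an $r$-safe rewiring.

**Lemma 1 (Normal form).** *From $\Phi$ one can compute parameters and a number $r\geq2$ with the following property. Every graph $G$ has an acyclic port graph $H$ on the same nodes such that each acyclic $r$-safe rewiring $H'$ of $H$ yields a graph $G'$ satisfying items 1 and 2 of Theorem 1. The neighbors in $G'$ are exactly the pairs adjacent in $H'$.*

*Proof.* Let $n\ge1$ bound the counting thresholds in $\Phi$, and let $r\ge2$ bound the number of variables in its patterns. For each subformula $\langle R\rangle\varphi$, take an automaton for $R.\varphi?$ whose transitions are labelled by steps and tests. Let $Q$ be the disjoint union of their state sets. Call a node *good for $q$* if an accepting computation in $G$ starts there in state $q$.

Fix one match of each pattern of $\Phi$ that is true in $G$, and give each node of these matches its own mark. The *base* of a node records its mark, the states for which it is good, and the truth values of all atomic node formulas and all node formulas in $\Phi$. The *kind* of a neighbor $b$ of $a$ consists of the link of $(a,b)$ and the base of $b$.

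Each node $a$ *selects* $n$ neighbors of each kind, or all of them if there are fewer. For each $q$ for which $a$ is good, fix an accepting computation with the fewest steps. If it makes a step, then $a$ also selects the neighbor reached by the first step. This neighbor and the state reached define the parent of $(a,q)$. In all other cases $(a,q)$ stops.

The ports of $a$ correspond to its selected neighbors. Two nodes that select each other are joined by a rigid edge, oriented arbitrarily. If $a$ selects $b$ but not conversely, there is a soft edge from $a$ to $b$. The sort of a node records its base, its ports, its parent rules, and its number of neighbors of each kind, counted up to $n$. The type of an edge records the sorts, the ports and the link. This defines $H$. It is acyclic, because passing to the parent reduces the number of steps needed to accept.

Let $H'$ be an acyclic $r$-safe rewiring. It has no loops, since $H$ has none. Two edges on the same pair of nodes would have the same image in $H$, and so would occupy the same port. Hence there are no such edges either. Define $G'$ by keeping all atomic node formulas and giving each edge the link recorded in its type.

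Each node has the same number of neighbors of each kind in $G'$ as in $G$, counted up to $n$. Indeed, its ports supply at least the original number. An incoming soft edge of a given kind can exist only if some node of the same sort left such a neighbor unselected. In that case the recorded number is already $n$.

We now show by induction that node formulas keep their truth values. The only remaining case is $\langle R\rangle\varphi$, whose tests are preserved by the induction hypothesis. If $a$ is good for $q$, then the run of $(a,q)$ in $H'$ yields an accepting computation in $G'$. Conversely, every pair of neighbors in $G'$ has the link and the bases of some pair of neighbors in $G$. So goodness propagates backwards along any accepting computation in $G'$.

Finally, a marked node has a unique base, so links between marked nodes are preserved. Hence true patterns stay true. A match in $G'$ has at most $r$ nodes and so maps into $H$, giving a match in $G$. ∎

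### 4.2 Bounded Degree

In a graph of bounded degree, safety can be enforced by colors. The construction follows Häggkvist and Hell [12]. Distances and connectivity ignore the directions of edges.

**Lemma 2 (Lifting).** *Let $G$ be a directed multigraph of degree at most $D$, with typed edges and labelled nodes. It has a coloring that determines the labels and has the following property.*

*Let $P$ be a connected multigraph with at most $r$ nodes, colored so that each of its edges has the type and end colors of some edge of $G$. If $a\in P$ and $u\in G$ have the same color, then there is a homomorphism $P\to G$ that preserves labels and edge types and sends $a$ to $u$.*

*The number of colors has a bound computable from $D$, $r$, and the numbers of labels and types.*

*Proof.* Greedily give the nodes *shades* that determine their labels, so that distinct nodes at distance at most $2r$ have different shades. The color of $u$ is the isomorphism type of its shaded neighborhood of radius $r$, with $u$ distinguished.

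Write $u\equiv_i u'$ if the shaded neighborhoods of radius $i$ are isomorphic. Suppose $u\equiv_i u'$ with $i\geq1$. Then each edge at $u'$, with other end $v'$, is matched by an edge at $u$ of the same type and direction whose other end $v$ satisfies $v\equiv_{i-1}v'$. Thus every walk of length at most $r$ from $a$ in $P$ can be copied to a walk from $u$ in $G$ through the same shades.

Send $b\in P$ to the unique node within distance $r$ of $u$ that has the shade of $b$. Every edge of $P$ is the last edge of such a walk, so it is preserved. ∎

The first main step reduces everything to this situation.

**Theorem 3 (Sparse rewiring).** *From the parameters and $r$ one can compute a number $b$ such that every acyclic port graph has an acyclic $r$-safe rewiring in which deleting at most $b$ nodes leaves degree at most $b$.*

The proof is in Appendix A. It redirects most soft edges to a bounded set of *hubs*. Acyclicity is preserved because the edges on the runs of hubs are never moved. The difficulty is that these unmoved edges can combine with redirected ones to form a new pattern. We avoid this by choosing hubs whose runs do not enter one another's surroundings.

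### 4.3 Bounded Width

Fix a finite set of *tile types*, each with a list of inputs and a list of outputs. A *wiring* of a finite set of tiles is a bijection $\pi$ from its outputs to its inputs. It has *cutwidth* at most $w$ if the tiles can be ordered so that at most $w$ wires join any initial segment to the rest. Cutwidth is an upper bound on path-width.

Given distinct outputs $o_1,\dots,o_k$ and $\sigma\in S_k$, let $\pi^\sigma$ be the wiring that sends $o_l$ to $\pi(o_{\sigma(l)})$ and agrees with $\pi$ elsewhere. A complex function $f$ on the wirings has *growth at most $\lambda$* if every function $\sigma\mapsto f(\pi^\sigma)$ is a linear combination of matrix coefficients of a representation of $S_k$ of dimension at most $\lambda^k$.

**Theorem 4 (Narrow wiring).** *From the tile types and an integer $\lambda\geq1$ one can compute $w$ with the following property. Let $f$ be a function on the wirings of a finite set of tiles. Suppose that $f$ is invariant under permuting tiles of equal type and has growth at most $\lambda$. If $f$ is not identically zero, then it is nonzero on a wiring of cutwidth at most $w$.*

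The proof is in Appendix B. The theorem applies to acyclicity because acyclicity is a determinant.

**Theorem 5.** *From the parameters and $r$ one can compute $w$ such that every acyclic port graph has an acyclic $r$-safe rewiring of path-width at most $w$.*

*Proof.* By Theorem 3 we may assume that $H$ has a set $Y$ of at most $b$ nodes such that $H-Y$ has degree at most $b$. Label each node of $H-Y$ with its sort and the list of its edges to and from $Y$, including their types and their ends in $Y$. Color $H-Y$ by Lemma 2.

The *wire type* of an edge of $H-Y$ consists of its type and the colors of its ends. Let $\Theta$ be the set of possible wire types. Regard each node of $H-Y$ as a tile, with an output for each outgoing edge and an input for each incoming edge. Its tile type lists its color and the wire types of its inputs and outputs.

Call a wiring $\pi$ *well-typed* if it joins only ends of equal wire type. It then defines a rewiring $H_\pi$, in which the edges meeting $Y$ are unchanged. This rewiring is $r$-safe. To map a small subgraph into $H$, use the identity on $Y$ and Lemma 2 on each component outside $Y$.

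Put $f(\pi)=1$ if $\pi$ is well-typed and $H_\pi$ is acyclic, and $f(\pi)=0$ otherwise. The original wiring shows that $f\neq0$. Permuting tiles of equal type does not change $f$. We claim that $f$ has growth at most $4^{|Q|}|\Theta|$.

Fix $\pi$ and cut the wires at $k$ chosen outputs. If the remaining wires are ill-typed, or already produce a cycle of configurations, then $f(\pi^\sigma)=0$ for all $\sigma$. Assume neither happens.

A *slot* is one of the $2k$ cut ends together with a state. Define a $0/1$ matrix $M$ on slots as follows. A run that arrives through an end in a given state either stops or next leaves through a cut end. In the second case, $M$ sends the arrival slot to the slot formed by that end and the run's next state.

Reconnecting the ends by $\sigma$ sends departure slots to arrival slots by a permutation matrix $\rho(\sigma)$. This matrix has two nonzero blocks. One is the permutation matrix of $\sigma$ on $\mathbb C^k\otimes\mathbb C^Q$, and the other is its transpose.

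The product $\rho(\sigma)M$ is the matrix of a partial function. It is nilpotent if that function has no cycle, and it has eigenvalue $1$ otherwise. Hence
$$f(\pi^\sigma)=[\pi^\sigma\text{ is well-typed}]\cdot\det\big(1-\rho(\sigma)M\big).$$

The first factor is a matrix coefficient of $(\mathbb C^\Theta)^{\otimes k}$. By the Cauchy–Binet formula, the second is a fixed linear combination of minors of $\rho(\sigma)$. Each such minor is zero or a fixed sign times a product of two matrix coefficients of the exterior algebra $\Lambda(\mathbb C^k\otimes\mathbb C^Q)$. The tensor product of these three representations has dimension $(4^{|Q|}|\Theta|)^k$, which proves the claim.

Theorem 4 now gives a wiring $\pi$ of bounded cutwidth with $f(\pi)=1$. Putting $Y$ back increases the path-width by at most $b$. ∎

*Proof of Theorem 1.* Combine Lemma 1 and Theorem 5. ∎

*Proof of Theorem 2.* By adding trivial constraints, we may assume that $\varphi_1,\dots,\varphi_k$ occur in $\Phi$. Node formulas and patterns are definable in MSO.

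Encode graphs of path-width at most $w$ by words. Each node is introduced by one letter, which also records the node formulas of $\Phi$ that hold there. Fix truth values for the patterns of $\Phi$. The words that encode a graph with these truth values and with correct records form an effectively regular language [9]. By Parikh's theorem [17], their cardinality vectors form an effectively semilinear set.

By Theorem 1, this is also the set of vectors realized by all finite graphs with those truth values. It remains to intersect it with a Presburger condition, take the union over the choices of truth values, and test emptiness. Validity follows by negation. ∎

### 4.4 Complexity

The bound in Theorem 3 comes from a lexicographic descent on vectors whose length depends on $\Phi$. Our argument therefore gives no primitive recursive bound. We do not determine the exact complexity, and the procedure is not intended for implementation as it stands.

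## 5 Limitations and Further Extensions

Patterns may be forbidden everywhere, but they may be required only at the top level of a sentence. They also cannot assert that two non-adjacent variables are distinct. Both restrictions are needed.

**Proposition 1.** *Finite satisfiability becomes undecidable under either of the following extensions.*

1. *A pattern with one free variable may be used as a node formula.*
2. *A pattern may contain one inequality between two variables that have a common successor.*

*Proof.* It is undecidable whether a finite set of Wang tiles has a doubly periodic tiling [11]. A sentence can say that fields $e$ and $n$ are total functions, and that the nodes carry tiles which match along $e$ and $n$.

Suppose that in addition $e$ and $n$ commute. Both are then bijections on the eventual image of $e\circ n$, so a finite model gives a doubly periodic tiling. Conversely, such a tiling gives a finite torus. It remains to enforce commutation.

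For the first extension, require at every node $v$ that
$$\exists a,b,z.\ e(v,a)\wedge n(a,z)\wedge n(v,b)\wedge e(b,z).$$
For the second, require $\forall\langle g\rangle c$ for a new field $g$, and forbid
$$e(v,a)\wedge n(a,z)\wedge n(v,b)\wedge e(b,z')\wedge g(z,t)\wedge g(z',t)\wedge z\neq z'. \qquad ∎$$

The second sentence forbids a violation of an $\mathit{LRP}_2$ equality pattern. So no decidable logic with our nesting can include all such patterns.

On graphs with deterministic fields, a common successor is the only problematic case. Steps already imply that adjacent variables are distinct. If $z$ and $z'$ are both adjacent to $t$, and $g(t,z')$ holds, then $z\neq z'$ is equivalent to $\neg g(t,z)$. This can be absorbed into the step between $t$ and $z$.

Our results concern finite graphs only. We do not address the same logic over infinite graphs.

## 6 Related Work

Our starting point is [26]. We keep its plan of proving a tree-like model property and then applying MSO, but we obtain the tree-like model differently. PALE [16] has full MSO and assumes a tree backbone. Bozga and Iosif [6] combine reachability with arithmetic on lengths for heaps with one selector. Theorem 2 provides cardinality constraints for any number of fields.

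Several extensions of two-variable logic allow alternation together with reachability. Charatonik and Witkowski [8] add two forests to two-variable logic with counting. Kotek et al. [15] allow many reachability assertions in $\mathcal{ALCQIO}$, provided that assertions sharing a field concern disjoint sets of nodes. Jeż, Michaliszyn and Witkowski [14] recently decided two-variable logic, without counting, with any number of successor relations. They cancel cycles by a signed sum and derive a recurrence for the number of models. Our determinant performs the same kind of cancellation, and we use it to bound the width of a model. None of these logics has forbidden patterns with more than two variables.

The closest results on patterns concern query entailment. Pratt-Hartmann [18] decides finite query answering for the guarded two-variable fragment with counting, without nominals or reachability. Our distinction between rigid and soft edges comes from his work on that family of logics. Rudolph and Glimm [23] handle nominals, inverses and counting together, over unrestricted models and without reachability. They also enlarge the set of named nodes, as we do in Appendix A.

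Bednarczyk and Kieroński [3] decide finite entailment of conjunctive queries for the fragments $\mathcal{ZOI}$ and $\mathcal{ZOQ}$, and leave $\mathcal{ZIQ}$ open. Corollary 1 covers all three fragments and their combination. Rudolph [22] shows that finite entailment with nominals, inverses and counting is undecidable once queries may join two variables by a path of unbounded length. Our patterns use paths only inside node formulas.

The tags in Appendix A, which remember a bounded number of recent steps, adapt a construction of Rosati [21]; see also [2]. Determinants and low rank are established tools for connectivity problems on graphs of small tree-width [5]. The relation between exponential rank and super vector spaces is due to Regts and Sevenster [20] and to Whistler [25]. Theorem 4 is modelled on Shirshov's height theorem and on the use of Young symmetrizers in the theory of trace identities [19]. We have not found it in the literature.

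## 7 Conclusions

The tree-like model property behind $\mathit{LRP}_2$ survives the addition of arbitrary alternation, counting and cardinality constraints, as long as patterns obey the two restrictions of Section 5. Unbounded sharing can be confined to boundedly many nodes. After that, any number of overlapping reachability requirements can be met by a narrow graph.

The main remaining questions are the exact complexity and the identification of fragments with small width bounds.

## References

1. N. Alon. Piercing $d$-intervals. *Discrete Comput. Geom.* 19:333–334, 1998.
2. V. Bárány, G. Gottlob, M. Otto. Querying the guarded fragment. *Log. Methods Comput. Sci.* 10(2), 2014.
3. B. Bednarczyk, E. Kieroński. Finite entailment of local queries in the $\mathcal Z$ family of description logics. *AAAI*, 2022.
4. A. Berele, A. Regev. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. *Adv. Math.* 64:118–175, 1987.
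5. H. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inf. Comput.* 243:86–111, 2015.
6. M. Bozga, R. Iosif. Quantitative verification of programs with lists. *VISSAS*, 2005.
7. D. Calvanese, T. Eiter, M. Ortiz. Regular path queries in expressive description logics with nominals. *IJCAI*, 2009.
8. W. Charatonik, P. Witkowski. Two-variable logic with counting and trees. *ACM Trans. Comput. Log.* 17(4), 2016.
9. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
10. H. Derksen. Polynomial bounds for rings of invariants. *Proc. Amer. Math. Soc.* 129:955–963, 2001.
11. Y. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Math. J.* 13:319–321, 1972.
12. R. Häggkvist, P. Hell. Universality of $A$-mote graphs. *European J. Combin.* 14:23–27, 1993.
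13. N. Immerman, A. Rabinovich, T. Reps, M. Sagiv, G. Yorsh. The boundary between decidability and undecidability for transitive-closure logics. *CSL*, 2004.
14. A. Jeż, J. Michaliszyn, P. Witkowski. Finite satisfiability of two-variable logic with arbitrarily many successors. arXiv:2610.19943, 2026.
15. T. Kotek, M. Šimkus, H. Veith, F. Zuleger. Extending $\mathcal{ALCQIO}$ with reachability. arXiv:1402.6804, 2014.
16. A. Møller, M. Schwartzbach. The pointer assertion logic engine. *PLDI*, 2001.
17. R. Parikh. On context-free languages. *J. ACM* 13:570–581, 1966.
18. I. Pratt-Hartmann. Data-complexity of the two-variable fragment with counting quantifiers. *Inf. Comput.* 207:867–888, 2009.
19. Yu. Razmyslov. *Identities of Algebras and Their Representations*. AMS, 1994.
20. G. Regts, B. Sevenster. Mixed partition functions and exponentially bounded edge-connection rank. arXiv:1807.04494, 2018.
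21. R. Rosati. On the finite controllability of conjunctive query answering in databases under open-world assumption. *J. Comput. Syst. Sci.* 77:572–594, 2011.
22. S. Rudolph. Undecidability results for database-inspired reasoning problems in very expressive description logics. *KR*, 2016.
23. S. Rudolph, B. Glimm. Nominals, inverses, counting, and conjunctive queries or: why infinity is your friend! *J. Artif. Intell. Res.* 39:429–481, 2010.
24. A. Sergeev. The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$. *Math. USSR Sb.* 51:419–427, 1985.
25. W. Whistler. Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank. arXiv:2607.27198, 2026.
26. G. Yorsh, A. Rabinovich, M. Sagiv, A. Meyer, A. Bouajjani. A logic of reachable patterns in linked data-structures. *FoSSaCS*, 2006. arXiv:0705.3610.

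## A Proof of Sparse Rewiring

Fix an acyclic port graph $H$ with node set $V$. Runs are taken in $H$ unless stated otherwise. A *run of a node* $v$ is the run of one of the configurations $(v,q)$.

We use the following theorem of Alon [1]. Consider a finite family of sets, each a nonempty union of at most $d$ intervals of a line. If it has no $k+1$ pairwise disjoint members, then some set of at most $2d^2k$ points meets every member.

### A.1 Balls and Groups

We maintain a growing set $S$ of configurations and two sets derived from it. All three are initially empty.

- The set $K\subseteq V$ consists of the nodes of those configurations that belong to $S$ or have at least two children on runs from $S$. Thus $|K|\le2|S|$.
- The set $W$ consists of soft edges. Whenever $S$ grows, we first update $K$. We then add to $W$ every soft edge that is used by a run from $S$ and whose head is outside $K$. Nothing is removed from $W$.

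Each node $u$ is the head of at most $|Q|$ edges of $W$. Indeed, when the last of them was added, $u$ was outside $K$. So each $(u,q)$ had at most one child on runs from $S$.

For $X\subseteq V$, let $\Gamma(X)$ consist of:

- the nodes of $X$;
- the other ends of all edges that occupy ports of nodes in $X$;
- the tails of those soft edges with head in $X$ that belong to $W$ or are used by a run of a node of $X$.

A run visits each configuration at most once, so
$$|\Gamma(X)|\le|X|(1+\Delta+|Q|)+|X|^2|Q|^2 .$$
Define the *balls* $B_j(y)=\Gamma^j(\{y\})$. The size of $B_r(y)$ is at most a number $L$ computable from the parameters and $r$. Balls grow with $W$. Since $\Gamma$ is monotone,
$$z\in B_i(y)\quad\text{implies}\quad B_j(z)\subseteq B_{i+j}(y). \tag{1}$$

The *profile* of $y$ is the isomorphism type of the subgraph induced on $B_r(y)$, with the sets $B_0(y),\dots,B_r(y)$ marked and every node of $K$ individually named. The *weight* of $y$ is
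$$\sum_{u\in B_r(y)}\big(1+[u\in K]+\text{number of $W$-edges with head }u\big).$$
The weight is at most $L(2+|Q|)$ and never decreases. While it stays constant, the balls $B_0(y),\dots,B_r(y)$ and the set $K\cap B_r(y)$ do not change.

For $y\notin K$, the *zone* $I(y)$ consists of:

- all configurations $(u,q)$ with $u\in B_r(y)\setminus K$;
- all configurations whose run uses a soft edge that is not in $W$ and has its head in $B_r(y)\setminus K$.

List the forest of configurations in preorder, so that every subtree is an interval. The zone is a union of at most $L|Q|$ sets, one for each configuration $(u,q)$ of the first kind. That set is the subtree of $(u,q)$, minus the subtrees of the children that reach it along a rigid edge or a $W$-edge. There are at most $(\Delta+|Q|)|Q|$ such children. Hence every zone is a union of at most $d$ intervals, with $d$ computable from the parameters and $r$.

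We also maintain a partition of $V\setminus K$ into *groups*. When a group is created, all its members have the same weight and profile. This weight is the *rank* of the group. A member is *fresh* as long as its weight equals the rank. Initially, the groups are the classes of nodes with equal weight and profile. Nodes leave their groups when they enter $K$.

Let $p$ and $y$ belong to the same group, with $p$ fresh. They had the same profile when the group was created, and the balls of $y$ have only grown since then. So there is a homomorphism
$$\iota\colon B_r(p)\to B_r(y),\qquad \iota(B_j(p))\subseteq B_j(y)\ \ (0\le j\le r),\qquad \iota=\mathrm{id}\text{ on }K\cap B_r(p). \tag{2}$$
In particular, $\iota(p)=y$.

Let $s$ be $|S|$ plus the number of groups.

**Lemma 3.** *Let $g$ be a computable function. We can reach a state in which every group has $g(s)$ fresh members with pairwise disjoint zones. In this state, $s$ is at most a bound computable from $g$, $r$ and the parameters.*

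*Proof.* Suppose that some group $X$ fails the condition. By Alon's theorem, at most $2d^2g(s)$ configurations meet the zones of all its fresh members. Add them to $S$, and update $K$ and $W$.

This increases the weight of each fresh $y\in X$. If the added configuration in $I(y)$ is of the first kind, then a node of $B_r(y)$ enters $K$. If it is of the second kind, then either the edge in question enters $W$ or its head enters $K$.

All remaining members of $X$ now have weight greater than the rank of $X$. Split them into new groups according to their current weight and profile.

Consider the vector that counts the groups of each rank, in increasing order of rank. Its length is bounded in advance, and it decreases lexicographically in each round. The number of profiles is bounded in terms of $|K|$. Hence the value of $s$ after $t$ rounds is at most a computable function of $t$, independent of $H$.

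The lexicographically decreasing sequences of vectors that obey these bounds form a finitely branching tree with no infinite branch. By König's lemma this tree is finite, so its height can be found by exhaustive search. The height bounds the number of rounds, and hence bounds $s$. ∎

### A.2 Choosing the Hubs

Fix the state given by Lemma 3. We thin out the families it provides in four steps. Each step can retain any prescribed number $N$ of members of every group, provided it starts with enough members. How many are enough is computable from $N$, $s$, $r$ and the parameters. The last step needs a value of $N$ computable from $s$, $r$ and the parameters. Working backwards defines the function $g$.

**Step 1: separating the runs.** We arrange that, for distinct retained nodes $p$ and $p'$,
$$(p',q)\notin I(p)\quad\text{for all }q\in Q. \tag{3}$$
This already holds within each group. Since zones within a group are disjoint, each $p'$ violates (3) for at most $s|Q|$ nodes $p$.

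Start with $N'$ members of each group and choose $N$ of them at random, independently for different groups. The expected number of violating pairs is at most $s^2|Q|N^2/N'$. This is less than $1$ when $N'$ is large.

**Step 2: controlling where runs merge.** Among any $(N+1)^N$ marked vertices of a rooted forest, there are $N$ such that, in the union of their paths to the roots, at most one vertex has more than two children.

To see this, add a common root. If some vertex has $N$ child subtrees that contain marks, choose one mark in each. Otherwise descend from the root, always into a child subtree with the most marks. Whenever some marks are left behind, choose one of them. Each such step divides one plus the number of remaining marks by at most $N+1$, so we make at least $N$ choices. In the union of their paths, every vertex has at most two children.

The property passes to subsets. Apply it, for each group and each $q\in Q$, to the configurations $(p,q)$ of the retained members $p$. Let $Z$ be the set of nodes of the exceptional configurations. Then $|Z|\le s|Q|$. Put $\hat K=K\cup Z$.

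**Step 3: avoiding $\hat K$.** Discard $p$ if $B_r(p)\setminus K$ contains a node of $\hat K$, or an end of an edge that occupies a port of a node of $\hat K$. The sets $B_r(p)\setminus K$ are disjoint within a group, so each group loses at most $(\Delta+1)|\hat K|$ members. Call the remaining nodes *candidates*. For every candidate $p$,
$$B_r(p)\cap\hat K\subseteq K. \tag{4}$$

Call an edge *kept* if it is rigid, has an end in $\hat K$, or is used by a run of a candidate. All other edges are *loose*. Let $G_0$ be the graph of kept edges on $V\setminus\hat K$. By Step 2, its degree is at most $\Delta+2s|Q|^2$. This bound does not depend on the number of candidates.

**Lemma 4.** *Let $p$ be a candidate, let $j<r$, and let $u\in B_j(p)\setminus K$. Every kept edge at $u$, and every edge that occupies a port of $u$, has its other end in $B_{j+1}(p)$.*

*Proof.* For edges that occupy a port of $u$, this is the definition of $\Gamma$. Any other kept edge at $u$ is soft and has head $u$. By Step 3 it has no end in $\hat K$, so it is used by a run of some candidate $p'$. If $p'=p$, its tail lies in $\Gamma(B_j(p))$. If $p'\ne p$, then (3) shows that the edge belongs to $W$, and the same conclusion follows. ∎

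**Step 4: colors and tags.** Label each node of $G_0$ with:

- its sort;
- its edges to and from $\hat K$, with their types and their ends in $\hat K$;
- for each port occupied by a loose edge, the type of that edge and the group of its head.

Let $\chi$ be the coloring of $G_0$ given by Lemma 2.

A *letter* is a triple consisting of a color, a port, and a *depth* in $\{0,\dots,r,\infty\}$. A *tag* consists of a word of $r$ letters and a *counter* modulo $r+1$. The number of tags is bounded in terms of $s$, $r$ and the parameters.

For each group $X$ and each tag, choose a candidate in $X$ as the *hub* of $X$ with that tag. We require that all hubs of $X$ have the same color $\chi_X$, and that all hubs are at pairwise distance greater than $2r$ in $G_0$. With enough candidates, the first requirement is met by the pigeonhole principle. The second is met greedily, because $G_0$ has bounded degree.

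### A.3 Construction

A node $u$ of $G_0$ within distance $r$ of a hub inherits the tag of that hub, and its depth $\delta(u)$ is its distance from the hub. Every other node of $G_0$ receives a fixed default tag and depth $\infty$.

Consider a loose edge at port $i$ of a node $u$, whose head belongs to group $X$. Form a new tag from the tag of $u$: delete the first letter, append the letter $(\chi(u),i,\delta(u))$, and add one to the counter. Redirect the edge to the hub of $X$ with this tag. Doing this for all loose edges defines $H'$.

Members of a group have the same sort, so $H'$ is a rewiring of $H$.

The runs of hubs use only kept edges and are therefore unchanged. A run in $H'$ either uses no redirected edge or arrives at a hub. In both cases it terminates, so $H'$ is acyclic.

Deleting $\hat K$ and the hubs from $H'$ leaves a subgraph of $G_0$. By Lemma 3, its degree and the number of deleted nodes have a computable bound $b$.

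It remains to prove that $H'$ is $r$-safe.

### A.4 Safety

Let $P\subseteq V\setminus\hat K$ be connected in $H'$, with $|P|\le r$. We shall map $P$ homomorphically into $H$ so that, with the identity on $\hat K$, the edges between $P$ and $\hat K$ are also preserved. Applying this to each component outside $\hat K$ of a small subgraph proves safety.

The *rise* of a walk is the number of redirected edges it traverses forwards, minus the number it traverses backwards.

**Lemma 5.** *Let $u_0,\dots,u_\ell$ be a walk in $H'-\hat K$ with $\ell\le r+1$. Let $k_t$ be the rise of its first $t$ steps, and suppose that $k_t\ge1$ for all $t\ge1$. Then, for $1\le t\le\ell$:*

1. *$\delta(u_t)<t$;*
2. *the last $k_t-1$ letters in the tag of $u_t$ have depths less than $t$;*
3. *the counter of $u_t$ is the counter of $u_1$ plus $k_t-1$.*

*Proof.* We use induction on $t$. The node $u_1$ is a hub, so the claims hold for $t=1$. Consider the step from $u_t$ to $u_{t+1}$.

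If it follows a kept edge, then $u_{t+1}$ is within distance $t\le r$ of the same hub, and so has the same tag.

If it follows a redirected edge forwards, then $u_{t+1}$ is a hub. Its tag is obtained by appending a letter of depth $\delta(u_t)<t$ and increasing the counter.

If it follows a redirected edge backwards, then $k_t\ge2$. The last letter of the tag of $u_t$ records $\delta(u_{t+1})$, which is therefore less than $t$. The preceding letters are the last letters of the tag of $u_{t+1}$, and the counter decreases by one. ∎

**Heights.** Every cycle in $P$ has rise zero. Otherwise, traverse a simple cycle in the direction in which its rise $k$ is positive, so that $1\le k\le r$. Start at the last position where the partial rise is smallest. All partial rises from there are positive. Go once around the cycle and take one more step, returning to $u_1$. Lemma 5 gives $k\equiv0\pmod{r+1}$, a contradiction.

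Consequently, $P$ has a *height* function with minimum $0$ that is constant along kept edges and increases by one along redirected edges. Heights are less than $r$.

Let $u\in P$ have positive height. Apply Lemma 5 to a shortest path in $P$ from the set of nodes of height $0$ to $u$. It gives $\delta(u)<r$. Hence kept edges between nodes of positive height preserve tags.

For $u\in P$ of height $h$, let $\omega(u)$ consist of the last $h$ letters of its tag. Kept edges of $P$ preserve $\omega$. A redirected edge at port $i$ of $u$ appends the letter $(\chi(u),i,\delta(u))$ to $\omega(u)$.

**Folding.** Let $P^*$ be the image of $P$ under $u\mapsto(\omega(u),\chi(u))$, where edges of the same type with the same ends are identified. The color of a node determines its edges to $\hat K$, so it suffices to map $P^*$ into $H$.

The *layer* $\omega$ consists of the nodes of $P^*$ with first component $\omega$. Kept edges stay within layers.

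A nonempty layer $\omega=\omega'(\gamma,i,\delta)$ is entered by exactly one redirected edge. Its tail is $(\omega',\gamma)$. Its head is $a_\omega=(\omega,\chi_X)$, where the group $X=X_\omega$ is determined by $\gamma$ and $i$. The layers thus form a tree, with a single edge between a layer and its parent. Since $P^*$ is connected, each layer is connected by kept edges.

Let $P^*_\omega$ consist of layer $\omega$ and all its descendants, and let $n_\omega\le r$ be its number of nodes.

**Lemma 6.** *Let $\omega$ be a nonempty word whose layer is nonempty, and let $y\in X_\omega$. There is a homomorphism from $P^*_\omega$ to $H$ that sends $a_\omega$ to $y$ and preserves the edges to and from $\hat K$. Its image, and all nodes of $\hat K$ adjacent to $P^*_\omega$, lie in $B_{n_\omega}(y)$.*

*Proof.* We use induction from the leaves of the tree of layers. Choose a hub $p$ of $X_\omega$. By Lemma 2, layer $\omega$ has a label-preserving homomorphism $\psi$ into $G_0$ with $\psi(a_\omega)=p$.

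Let $x$ be a node at distance $j$ from $a_\omega$ within the layer. Then $j+1$ is at most the size of the layer. By repeated use of Lemma 4, $\psi(x)\in B_j(p)$. The node $\psi(x)$ has the same edges to $\hat K$ as $x$, and their other ends lie in $B_{j+1}(p)$.

Suppose that a redirected edge leads from port $i$ of $x$ to a child layer $\omega'$. Since labels are preserved, port $i$ of $\psi(x)$ is occupied in $H$ by a loose edge of the same type. Its head $z$ belongs to $X_{\omega'}$ and lies in $B_{j+1}(p)$. By induction, map $P^*_{\omega'}$ into $B_{n_{\omega'}}(z)$, sending $a_{\omega'}$ to $z$. By (1),
$$B_{n_{\omega'}}(z)\subseteq B_{j+1+n_{\omega'}}(p)\subseteq B_{n_\omega}(p).$$

Doing this for all child layers proves the statement for $y=p$. For general $y$, compose with the map $\iota$ of (2). By (4), it fixes all the nodes of $\hat K$ involved. ∎

Finally, map the layer of the empty word into $G_0$ by Lemma 2. Each redirected edge that leaves this layer corresponds to a loose edge of $H$, whose head $z$ lies in the appropriate group. Map the subtree below that edge by Lemma 6, with $y=z$. This maps $P^*$, and hence $P$, into $H$, and completes the proof of Theorem 3. ∎

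## B Proof of Narrow Wiring

Fix a set of tiles with $n\ge1$ inputs and $n$ outputs. The case $n=0$ is trivial. Identify the wirings with $S_n$, and extend $f$ linearly to $\mathbb CS_n$. Let $A$ be the group of permutations of the tiles that preserve tile types.

### B.1 Squares

For $j\ge1$, let $e_j\in\mathbb CS_{j^2}$ be a primitive idempotent for the square partition with $j$ rows of length $j$. For $j\ge0$, let $J_j\subseteq\mathbb CS_n$ be the sum of the blocks of all partitions that contain the square of side $j+1$. Thus $J_0=\mathbb CS_n$.

By the branching rule, $J_{j-1}$ is the two-sided ideal generated by $e_j$, and it is zero if $n<j^2$. It is therefore spanned by the elements $\pi^{e_j}$. Here $\pi$ ranges over wirings, the $j^2$ chosen outputs are arbitrary, and $\sigma\mapsto\pi^\sigma$ is extended linearly.

Put $k=j^2$. By the hook length formula, the irreducible representation of the square has dimension at least $k!/(2j)^k>(j/6)^k$. For $j=6\lambda$, it cannot occur in a representation of dimension at most $\lambda^k$, so $e_j$ acts as zero there. Hence
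$$f\text{ vanishes on }J_{6\lambda-1}. \tag{5}$$

We shall prove the following.

**Lemma 7.** *For every $j\ge1$ one can compute $w_j$, depending only on $j$ and the tile types, with the following property. If an $A$-invariant function vanishes on $J_j$ and on all wirings of cutwidth at most $w_j$, then it vanishes on $J_{j-1}$.*

Theorem 4 follows with $w=\max_{1\le j<6\lambda}w_j$. If $f$ vanished on all wirings of cutwidth at most $w$, then (5) and Lemma 7 would show that it vanishes on $J_0$.

### B.2 Evaluating Wirings

Fix $j$, and put $k=j^2$ and $e=e_j$. Let $E=\mathbb C^{j|j}$ be the super vector space with $j$ even and $j$ odd dimensions, and let $\mathfrak g=\mathfrak{gl}(E)$. Its even part $\mathfrak g_0$ is the Lie algebra of $\mathrm{GL}_j\times\mathrm{GL}_j$. All tensor operations follow the super sign rule.

We use three published results.

- **(F1)** The action of $S_n$ on $E^{\otimes n}$ gives a surjection $\mathbb CS_n\to\mathrm{End}_{\mathfrak g}(E^{\otimes n})$ with kernel $J_j$ [4, 24].
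- **(F2)** The $\mathfrak g$-module $P=eE^{\otimes k}$ is simple, and its character is $\prod_{a,b=1}^{j}(x_a+y_b)$. Here the variables $x_a$ and $y_b$ correspond to the even and odd basis vectors of $E$ [4].
- **(F3)** For a rational representation of $\mathrm{GL}_j\times\mathrm{GL}_j$ over $\mathbb C$, the algebra of polynomial invariants is generated in degrees at most a bound computable from the representation [10].

A *mixed tensor space* is a tensor product of copies of $E$ and $E^*$. By (F1), its $\mathfrak g$-invariants are spanned by the complete pairings of factors $E$ with factors $E^*$. If the numbers of these factors differ, there are no nonzero invariants, because the identity matrix acts by a nonzero scalar.

For a tile type $t$, let $T_t$ be the mixed tensor space with one factor $E$ for each output and one factor $E^*$ for each input. Let
$$\mathcal O=\mathrm{Sym}\Big(\bigoplus_t T_t^*\Big).$$
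This supercommutative algebra has one grading for each tile type. The total degree counts tiles. For a finite-dimensional $\mathfrak g$-module $T$, put $\mathrm{Cov}(T)=(T\otimes\mathcal O)^{\mathfrak g}$.

A *fragment* is a finite set of tiles with a wiring that may have numbered open ends. A wire may also join two open ends directly.

Assign to each tile of type $t$ the canonical invariant of $T_t\otimes T_t^*\subseteq T_t\otimes\mathcal O$. Multiply in $\mathcal O$ and contract along the wires. This gives the *value* of the fragment. It lies in $\mathrm{Cov}(T)$, where $T$ is the mixed tensor space of the open ends. Gluing fragments corresponds to contracting their values. A closed wire without tiles contributes the scalar $\operatorname{sdim}E=0$.

**Lemma 8.**

1. *For a mixed tensor space $T$, the degree-$p$ part of $\mathrm{Cov}(T)$ is spanned by the values of fragments with $p$ tiles.*
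2. *If an $A$-invariant function $f$ vanishes on $J_j$, then $f(x)=0$ for every $x\in\mathbb CS_n$ whose value is zero.*

*Proof.* Each multihomogeneous component of $\mathcal O$ is obtained from a tensor product of spaces $T_t^*$ by symmetrizing over factors of equal type. In characteristic zero it is a direct summand of that tensor product. Every element of $\mathrm{Cov}(T)$ in this component therefore lifts to an invariant of a mixed tensor space. That invariant is a combination of pairings, and each pairing describes a fragment. This proves the first claim.

For the second, let $T'$ be the tensor product of the spaces $T_t^*$ over our fixed tiles. The value map factors as $\mathbb CS_n\to T'\to\mathcal O$. The first map is $A$-equivariant and, by (F1), has kernel $J_j$. The second map is injective on the $A$-invariants of $T'$. So if $x$ has value zero, its average over $A$ lies in $J_j$. The function $f$ takes the same value on $x$ and on this average. ∎

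### B.3 Finite Generation

The key observation is that $\mathrm{Cov}(\mathrm{End}\,P)$ is finitely generated under a suitable product. This product is not composition of endomorphisms.

**Lemma 9.** *There are a $\mathfrak g$-homomorphism $\mu\colon\mathrm{End}\,P\otimes\mathrm{End}\,P\to\mathrm{End}\,P$ and a computable number $d$ such that $\mathrm{Cov}(\mathrm{End}\,P)$ is generated, under the product induced by $\mu$, by its elements of degree at most $d$.*

*Proof.* Write $\mathcal U$ for enveloping algebras. Let
$$M=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak g_0)}\mathbb C$$
be induced from the trivial $\mathfrak g_0$-module, and write $\mathbf 1$ for its generator. The odd part of $\mathfrak g$ has dimension $2k$. By the Poincaré–Birkhoff–Witt theorem, $\dim M=2^{2k}$.

We first show that $M\cong P\otimes P^*$. Grade $P$ by the number of odd tensor factors. Write $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$, where $\mathfrak g_+$ lowers this degree by one and $\mathfrak g_-$ raises it by one. By (F2), $\dim P=2^k$, and the component of degree zero is a line $\mathbb Cv$. Let $v^*\in P^*$ take the value $1$ on $v$ and vanish on the other components.

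The lines $\mathbb Cv$ and $\mathbb Cv^*$ are $\mathfrak g_0$-stable, and $v\otimes v^*$ is $\mathfrak g_0$-invariant. Moreover $\mathfrak g_+v=0$ and $\mathfrak g_-v^*=0$. Since $P$ and $P^*$ are simple, it follows that
$$\mathcal U(\mathfrak g_-)v=P,\qquad \mathcal U(\mathfrak g_+)v^*=P^*.$$

The submodule generated by $v\otimes v^*$ contains $\mathcal U(\mathfrak g_-)(v\otimes v^*)=P\otimes v^*$. By the Leibniz rule, if it contains $P\otimes\xi$, then it contains $P\otimes z\xi$ for every $z\in\mathfrak g_+$. So it is all of $P\otimes P^*$. The homomorphism $M\to P\otimes P^*$ with $\mathbf 1\mapsto v\otimes v^*$ is thus surjective. The dimensions agree, so it is an isomorphism.

The module $\mathrm{End}\,P=P\otimes P^*$ is self-dual, so $\mathrm{End}\,P\cong M^*$. By the universal property of induction,
$$\mathrm{Cov}(\mathrm{End}\,P)\cong\mathrm{Hom}_{\mathfrak g}(M,\mathcal O)\cong\mathcal O^{\mathfrak g_0}, \tag{6}$$
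where the second map is evaluation at $\mathbf 1$. No parity issue arises, since every $\mathfrak g_0$-invariant here has weight zero and is therefore even.

Let $\mu$ be dual to the $\mathfrak g$-homomorphism $M\to M\otimes M$ with $\mathbf 1\mapsto\mathbf 1\otimes\mathbf 1$. Under (6), the product induced by $\mu$ becomes ordinary multiplication in $\mathcal O^{\mathfrak g_0}$. The isomorphism also preserves degrees.

It remains to bound the degrees of generators of $\mathcal O^{\mathfrak g_0}$. Write $\mathcal O=\mathrm{Sym}(Y_0)\otimes\Lambda(Y_1)$, where $Y_0$ and $Y_1$ are the even and odd parts of $\bigoplus_tT_t^*$. Regard $Y=\Lambda(Y_1)$ as an ordinary finite-dimensional representation of $\mathrm{GL}_j\times\mathrm{GL}_j$.

By (F3), the invariants of the ordinary symmetric algebra $\mathrm{Sym}(Y_0\oplus Y)$ are generated in degree at most a computable $d_0$. Their part of degree zero in $Y$ is $\mathrm{Sym}(Y_0)^{\mathfrak g_0}$. Their part of degree one in $Y$ is $\mathcal O^{\mathfrak g_0}$. Hence $\mathcal O^{\mathfrak g_0}$ is generated in degree at most $d=d_0+\dim Y_1$. ∎

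### B.4 Proof of Lemma 7

Let $f$ satisfy the hypotheses, with $w_j$ as specified below. It suffices to show that $f(\pi^e)=0$ for every wiring $\pi$ and every choice of $k$ outputs.

Cut the $k$ chosen wires. The resulting fragment has $2k$ open ends, and its value $x$ lies in $\mathrm{Cov}(T)$, where $T=\mathrm{End}(E^{\otimes k})$. The value of $\pi^e$ is the supertrace
$$\mathrm{str}(ex)=\mathrm{str}(exe).$$
We identify $\mathrm{End}\,P$ with the direct summand $eTe$ of $T$, so that $exe\in\mathrm{Cov}(\mathrm{End}\,P)$.

By Lemma 9, $exe$ is a linear combination of products
$$\mu(\cdots\mu(\mu(x_1,x_2),x_3)\cdots,x_\ell),\qquad \ell\ge1,$$
in which every $x_i$ has degree at most $d$. By Lemma 8(1), each $x_i$ is a combination of values of fragments with at most $d$ tiles.

Extend $\mu$ to a $\mathfrak g$-homomorphism $T\otimes T\to T$ by first projecting both arguments onto $eTe$. By (F1), this extension is a combination of fragments without tiles. The supertrace is also such a fragment.

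Expanding everything, we express the value of $\pi^e$ as a combination of values of closed wirings of a special form. Each is assembled from pieces $F_1,\dots,F_\ell$ with at most $d$ tiles each. For every $i$, the pieces $F_1,\dots,F_i$ together form a fragment with $2k$ open ends.

Order the tiles piece by piece. A wire that crosses a cut inside $F_i$ either touches a tile of $F_i$, or joins the first $i-1$ pieces to later ones. So the cutwidth is at most
$$w_j=2k+da,$$
where $a$ is the largest number of inputs and outputs of a tile type.

The algebra $\mathcal O$ is graded by tile types. We may therefore discard all terms whose multiset of tiles differs from ours. We obtain wirings $\pi_1,\dots,\pi_m$ of our tiles, each of cutwidth at most $w_j$, and scalars $c_i$ such that $\pi^e-\sum_ic_i\pi_i$ has value zero. By Lemma 8(2),
$$f(\pi^e)=\sum_ic_if(\pi_i)=0 .$$
This proves Lemma 7, and with it Theorem 4. ∎
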